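\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\dV}{\,\mathrm{d}V}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Distance distortion without the heat kernel]{Notes on Ricci flows with
bounded scalar curvature:\\ Distance distortion without the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shaosai Huang's distance distortion estimate for Ricci
flows with bounded scalar curvature and collapsing initial data. The only tools
are the linear maximum principle and Perelman's formula for the derivative of
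the $\cF$-functional. To each geodesic ball we attach a bounded solution of the
heat equation whose total heat is at most a constant times the volume of that
ball. When we count the balls along a curve, this volume cancels, so no
assumption on the initial metric is needed.
\end{abstract}

\maketitle

\section{Introduction}

Hamilton asked in Section 17 of~\cite{Ham} how much curvature control is needed
to compare distances at different times of a Ricci flow. A scalar curvature
bound was shown to suffice by Chen--Wang~\cite{CW} for K\"ahler--Ricci flows on
Fano manifolds, and by Bamler--Zhang~\cite{BZ1,BZ2} on all closed manifolds.
Their constants depend on a lower bound for the initial entropy, and so
degenerate when the initial metrics collapse. Huang~\cite[Theorem 1.1]{Huang}
treated the collapsing case. This note gives a new proof of his theorem.

\begin{theorem}[Huang]\label{thm:main}
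Let $g(t)$, $t\in[0,T]$, be a Ricci flow on a closed connected $n$-manifold $M$,
and write $D_0$ and $V$ for the diameter and the volume of $g(0)$. Suppose that
\begin{enumerate}
\item the doubling and $L^2$-Poincar\'e constants of $g(0)$ are at most $C_D$
and $C_P$;
\item the scalar curvature satisfies $|R|\le C_R$ on $M\times[0,T]$.
\end{enumerate}
Then there are numbers $\nu=\nu(C_D,C_P,C_R,n)$ and
$\alpha=\alpha(\theta\,|\,C_D,C_P,C_R,D_0,n,T)$ in $(0,1)$, with $\alpha\to0$ as
$\theta\to0$, for which the following holds. Assume $VD_0^{-n}\le\nu\omega_n$,
where $\omega_n$ is the volume of the Euclidean unit ball. Let $t\in[0,T]$,
$0<r<\sqrt t$ and $\theta=\min\{1,r/D_0\}$. If $d_{g(t)}(x,y)\ge r$ and
$t-\alpha r^2<s<\min\{T,t+\alpha r^2\}$, then
\begin{equation}\label{eq:main}
\alpha\,d_{g(t)}(x,y)\ \le\ d_{g(s)}(x,y)\ \le\ \alpha^{-1}d_{g(t)}(x,y).
\end{equation}
\end{theorem}

\begin{remark}
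We use neither hypothesis (1) nor the smallness of $VD_0^{-n}$. The proof gives
\eqref{eq:main} for every positive $\alpha\le c(n)/(1+C_RT)$, whatever the value
of $\theta$.
\end{remark}

Both inequalities in \eqref{eq:main} come from the following estimate, in which
$s$ may be earlier or later than $t$.

\begin{theorem}\label{thm:affine}
Let $\epsilon=1/(50n)$. There is $A=A(n)\ge1$ with the following property. Let
$g(\cdot)$ be a Ricci flow on a closed connected $n$-manifold $M$ over $[0,T]$,
with $|R|\le\ell^{-2}$ for some $\ell>0$. If $s,t\in[\ell^2,T]$ and
$|s-t|\le\epsilon\ell^2$, then
\begin{equation}\label{eq:affine}
\forall x,y\in M,\qquad d_{g(t)}(x,y)\ \le\ A\,\bigl(d_{g(s)}(x,y)+\ell\bigr).
\end{equation}
\end{theorem}

We know of two earlier routes to Theorem~\ref{thm:main}. Huang's begins with a
Sobolev inequality for $g(0)$. It passes through a log-Sobolev inequality along
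the flow, a lower volume bound, a diameter bound, and upper and lower heat
kernel bounds, and ends with the ball counting of~\cite{CW,BZ1}.

The second is the recent work of Li, Qu, Song and Wu~\cite[Theorem 1.1]{LQSW},
who remove all assumptions on the initial metric. They prove a $1/2$-H\"older
estimate for the distance, sharper than \eqref{eq:affine} and valid on complete
manifolds, so it is the proof and not the statement of
Theorem~\ref{thm:affine} that is new here. They evolve distance functions in
both time directions. In the backward direction the Bochner formula has an
uncontrolled Ricci term, whether or not $M$ is closed. To handle it they bound
the Laplacian of the heat kernel in $L^1$, and deduce by a dyadic summation an
integral bound for $|\Rc|$ against the kernel. They then prove a gradient
estimate for the backward heat equation, and show that this equation moves
Lipschitz data by a controlled amount.

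Our proof shares with theirs only the gradient and Laplacian bounds for the
forward heat equation. It needs no estimate of the Ricci curvature or of the
heat kernel, no pointwise backward gradient estimate, and no Sobolev
inequality. We return to ball counting, and replace all the heat kernel and
volume estimates by one statement (Proposition~\ref{prop:key}): at unit scale,
for each ball $B$ of radius $\epsilon$ at time $t$, there is a solution
$0\le u\le1$ of the heat equation with
\[
\sup_B u(\cdot,t)\ \ge\ \frac14
\qquad\text{and}\qquad
\int_Mu\dV_{g(t)}\ \le\ C(n)\,|B|_{g(t)}.
\]
Now place disjoint such balls along a curve that is short at time $s$, and take
the solution attached to the ball of \emph{least volume}. The derivative bounds
give $u\ge1/8$ on all the balls, so there are at most $8C(n)$ of them.

Several ingredients are borrowed. The time derivative bound, and its use in
counting balls, are due to Bamler--Zhang~\cite[Section 3]{BZ1}. The choice of a
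doubling radius comes from Perelman's no local collapsing argument
(see~\cite{Per} and~\cite[Section 13]{KL}). Proposition~\ref{prop:key} is an
elementary relative of Bamler's comparison between volumes of balls and the
pointed Nash entropy~\cite[Sections 6 and 8]{Bam}, which suggested it. No
estimate from these papers is assumed.

Section 2 contains the standard formulas and the derivative bounds. The
solution $u$ is constructed in Section 3, and both theorems are proved in
Section 4. Section 5 comments on localization and on the limits of the method.

\section{Background}

Write $d_t$, $B_t(p,\rho)$, $\mathrm{d}V_t$ and $|\cdot|_t$ for the distance,
the open balls, the volume element and the volume of $g(t)$. A one-dimensional
Ricci flow is static, so we assume $n\ge2$. In Sections 2 and 3 we consider a
Ricci flow $\partial_tg=-2\Rc$ on a closed connected manifold, normalized so
that
\begin{equation}\label{eq:normal}
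g(\cdot)\ \text{is defined on}\ [0,b],\qquad 1\le b\le2,\qquad |R|\le1.
\end{equation}
The constants $C_0,C_1,\dots$ are positive and depend only on $n$.

\subsection{Perelman's $\cF$-functional}
Let $\Box=\partial_t-\Delta$. Suppose that $\Box u=0$, and that $w$ solves the
conjugate heat equation $\partial_tw=-\Delta w+Rw$. Since
$\partial_t\,\mathrm{d}V_t=-R\dV_t$, integration by parts gives
\begin{equation}\label{eq:duality}
\frac{d}{dt}\int_Muw\dV_t=0,\qquad
\frac{d}{dt}\int_Mu\dV_t=-\int_MRu\dV_t.
\end{equation}
In particular $m=\int_Mw\dV_t$ is constant. For $w=e^{-f}>0$, set
\[
S(t)=-\frac1m\int_Mw\log w\dV_t,\qquad
\cF(t)=\frac1m\int_M\bigl(|\nabla f|^2+R\bigr)w\dV_t
=\frac1m\int_M(\Delta f+R)w\dV_t.
\]
One more integration by parts shows that $S'=-\cF$. Perelman's
formula~\cite[Section 1]{Per}, followed by the Cauchy--Schwarz inequality, reads
\begin{equation}\label{eq:F}
\cF'\ =\ \frac2m\int_M|\Rc+\nabla^2f|^2\,w\dV_t\ \ge\ \frac2n\,\cF^2.
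\end{equation}

\subsection{Derivative bounds for bounded heat solutions}
The next lemma is a form of the estimates of Zhang~\cite{Zhang} and
Bamler--Zhang~\cite[Lemma 3.1]{BZ1}; compare also~\cite[Lemma 2.1]{LQSW}. A
weight $t^2$ reduces it to the linear maximum principle.

\begin{lemma}\label{lem:derivative}
If $u$ is smooth on $M\times[0,b]$, $\Box u=0$ and $0\le u\le1$, then
\[
|\nabla u|\le1\quad\text{and}\quad|\partial_tu|\le n+2
\qquad\text{on}\ M\times[1,b].
\]
\end{lemma}

\begin{proof}
We use the standard identities
\[
\Box|\nabla u|^2=-2|\nabla^2u|^2,\qquad
\Box\Delta u=2\langle\Rc,\nabla^2u\rangle,\qquad
\Box R=2|\Rc|^2.
\]
The first gives $\Box(u^2+2t|\nabla u|^2)\le0$, hence $2t|\nabla u|^2\le1$. For
$Q=t^2\bigl(\pm\Delta u+|\nabla u|^2-\frac12R\bigr)$ the three identities give
\[
\Box Q\ =\ n-|t\nabla^2u\mp g|^2-t^2|\nabla^2u\mp\Rc|^2+2t|\nabla u|^2-tR
\ \le\ n+1+t.
\]
As $Q=0$ at time $0$, the maximum principle yields $Q\le(n+1)t+t^2/2$. Therefore
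\begin{equation}\label{eq:laplace}
|\partial_tu|\ =\ |\Delta u|\ \le\ \frac{n+1}{t}+\frac{1+R}{2},
\end{equation}
which is at most $n+2$ for $t\ge1$.
\end{proof}

\section{Estimating the total heat along the Ricci flow}

Fix $t\in[1,b]$. We run a cut-off function back to time $0$ by the conjugate
heat equation, and show that it does not spread too thin. A truncation of the
result will be the initial value of $u$.

\subsection{Upper bound of the entropy}

\begin{lemma}\label{lem:entropy}
Let $\varphi\in C^\infty(M)$ and $\Lambda>0$ satisfy
\[
m:=\int_M\varphi^2\dV_t>0,\qquad
\int_M\bigl(4|\nabla\varphi|^2+R\varphi^2\bigr)\dV_t<\Lambda m.
\]
Let $w\ge0$ solve the conjugate heat equation on $[0,t]$ with
$w(\cdot,t)=\varphi^2$. Then, with the convention $0\log0=0$,
\[
S(0)\ \le\ S(t)+\frac n2\log(1+2\Lambda).
\]
\end{lemma}

\begin{proof}
We may assume $w>0$. Indeed, $\sqrt{\varphi^2+\delta}$ satisfies the hypothesis
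for small $\delta>0$, and the corresponding solutions converge uniformly to $w$
as $\delta\to0$. The hypothesis now says that $\cF(t)<\Lambda$. If
$\cF(\sigma)>0$ at some $\sigma\in[0,t]$, then \eqref{eq:F} shows that $\cF>0$
and $(1/\cF)'\le-2/n$ on $[\sigma,t]$. Hence, whatever the sign of
$\cF(\sigma)$,
\[
-S'(\sigma)\ =\ \cF(\sigma)\ \le\
\Bigl(\frac1\Lambda+\frac{2(t-\sigma)}n\Bigr)^{-1}.
\]
Integrate over $[0,t]$ and use $t\le2\le n$.
\end{proof}

\subsection{A heat solution adapted to a ball}
Recall that $\epsilon=1/(50n)$.

\begin{proposition}\label{prop:key}
For each $p\in M$ there are a smooth solution of $\Box u=0$ on $M\times[0,b]$,
with $0\le u\le1$, and a point $q\in B_t(p,\epsilon)$ such that
\[
u(q,t)\ \ge\ \frac14
\qquad\text{and}\qquad
\int_Mu\dV_t\ \le\ C_0\,|B_t(p,\epsilon)|_t.
\]
\end{proposition}

\begin{proof}
Put $v(\rho)=|B_t(p,\rho)|_t$. Since $g(t)$ is smooth,
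$\rho^{-2n}v(\rho)\to\infty$ as $\rho\to0$. So we may choose $\rho$ minimizing
$\rho^{-2n}v(\rho)$ among the radii $\epsilon,\epsilon/2,\epsilon/4,\dots$.
Comparing $\rho$ with $\rho/2$ and with $\epsilon$ gives
\begin{equation}\label{eq:radius}
v(\rho)\le4^nv(\rho/2),\qquad
\rho^{-2n}v(\rho)\le\epsilon^{-2n}v(\epsilon).
\end{equation}

Take a smooth function $0\le\varphi\le1$, supported in $B_t(p,\rho)$ and equal
to $1$ on $B_t(p,\rho/2)$, with $|\nabla\varphi|_{g(t)}\le4/\rho$. Define $m$
and $w$ as in Lemma~\ref{lem:entropy}. By \eqref{eq:radius} we have
$m\le v(\rho)\le4^nm$, and so
\begin{equation}\label{eq:energy}
\int_M\bigl(4|\nabla\varphi|^2+R\varphi^2\bigr)\dV_t
\ \le\ (64\rho^{-2}+1)\,v(\rho)\ <\ 65\cdot4^n\rho^{-2}m.
\end{equation}
Also $S(t)\le v(\rho)/m\le4^n$, because $-a\log a\le1$ for $a\ge0$.
Lemma~\ref{lem:entropy} with $\Lambda=65\cdot4^n\rho^{-2}$ now gives
\[
S(0)\ \le\ n\log(1/\rho)+C_1.
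\]

Since $R\ge-1$ and $t\le2$, the maximum principle gives $w\le e^2$. Thus
$2-\log w(\cdot,0)$ is nonnegative. Its mean with respect to the probability
measure $\mu=m^{-1}w(\cdot,0)\dV_0$ is at most $H:=n\log(1/\rho)+C_1+2$. By
Markov's inequality, it is at most $2H$ on a set of $\mu$-measure at least
$1/2$. Consequently
\begin{equation}\label{eq:half}
\mu\{w(\cdot,0)\ge\lambda\}\ \ge\ \frac12,
\qquad\text{where}\quad\lambda:=e^{-2H}=C_2^{-1}\rho^{2n}.
\end{equation}

Let $u$ solve the heat equation with initial value
\[
u(\cdot,0)\ =\ \frac{w(\cdot,0)}{w(\cdot,0)+\lambda}.
\]
Then $0\le u\le1$, and $u(\cdot,0)\ge1/2$ on the set in \eqref{eq:half}. By the
first identity in \eqref{eq:duality},
\[
\frac1m\int_Mu\,\varphi^2\dV_t\ =\ \int_Mu(\cdot,0)\,\mathrm{d}\mu\ \ge\ \frac14.
\]
Hence $u(q,t)\ge1/4$ at some point $q$ in the support of $\varphi$. Finally, the
second identity in \eqref{eq:duality}, the bound
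$u(\cdot,0)\le w(\cdot,0)/\lambda$ and \eqref{eq:radius} give
\[
\int_Mu\dV_t\ \le\ e^2\int_Mu\dV_0\ \le\ \frac{e^2m}{\lambda}
\ \le\ e^2C_2\,\rho^{-2n}v(\rho)\ \le\ e^2C_2\,\epsilon^{-2n}v(\epsilon).
\qedhere
\]
\end{proof}

\begin{remark}
The radius $\rho$ has no uniform lower bound, and none is needed. The factor
$\rho^{-2n}$ lost in \eqref{eq:half} is exactly the one absorbed by
\eqref{eq:radius}.
\end{remark}

\section{Estimating the distance distortion}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Restrict the flow to $[\min\{s,t\}-\ell^2,\max\{s,t\}]$, translate time, and
rescale parabolically so that $\ell=1$. Then \eqref{eq:normal} holds, with
$s,t\in[1,b]$ and $|s-t|\le\epsilon$.

First let $\gamma$ be a curve from $x$ to $y$ of $g(s)$-length at most
$\epsilon$, and let $k=\lfloor d_t(x,y)\rfloor$. By continuity there are points
$p_0,\dots,p_k$ on $\gamma$ with $d_t(x,p_i)=i$. The balls
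$B_i=B_t(p_i,\epsilon)$ are pairwise disjoint. Let $B_j$ be one of least
$g(t)$-volume, and let $u$ and $q\in B_j$ be given by
Proposition~\ref{prop:key} for $p=p_j$. For any $i$ and any $z\in B_i$, apply
Lemma~\ref{lem:derivative} along the chain
\[
(q,t)\to(p_j,t)\to(p_j,s)\to(p_i,s)\to(p_i,t)\to(z,t).
\]
Each of the three steps in space changes $u$ by at most $\epsilon$, and each of
the two steps in time by at most $(n+2)\epsilon$. Hence
$u(z,t)\ge\frac14-(2n+7)\epsilon\ge\frac18$, and
\[
\frac{k+1}8\,|B_j|_t\ \le\ \frac18\sum_{i=0}^k|B_i|_t
\ \le\ \int_Mu\dV_t\ \le\ C_0\,|B_j|_t.
\]
Cancelling $|B_j|_t$, we obtain $d_t(x,y)<k+1\le8C_0$.

For arbitrary $x$ and $y$, cut a minimizing $g(s)$-geodesic between them into at
most $1+d_s(x,y)/\epsilon$ arcs of $g(s)$-length at most $\epsilon$. Adding the
estimates for these arcs proves \eqref{eq:affine} with
$A=\max\{1,8C_0/\epsilon\}$.
\end{proof}

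\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
\beta=\frac1{2A\sqrt{1+C_RT}},\qquad\alpha_0=\epsilon\beta^2,\qquad\ell=\beta r.
\]
Let $0<\alpha\le\alpha_0$, and let $t,r,s,x,y$ be as in the theorem. Since
$r^2<t\le T$ and $\beta\le1/2$, we have
\[
C_R\ell^2\le1,\qquad|s-t|\le\epsilon\ell^2,\qquad
\min\{s,t\}\ge r^2-\ell^2\ge\ell^2.
\]
So Theorem~\ref{thm:affine} applies to $s$ and $t$ in either order. As
$A\ell\le r/2\le d_t(x,y)/2$, it gives
\[
d_s(x,y)\le A\,d_t(x,y)+\tfrac12d_t(x,y),\qquad
d_t(x,y)\le A\,d_s(x,y)+\tfrac12d_t(x,y).
\]
Therefore $(2A)^{-1}d_t(x,y)\le d_s(x,y)\le2A\,d_t(x,y)$. This implies
\eqref{eq:main}, because $\alpha\le\beta\le(2A)^{-1}$. To match the form of the
statement, take $\alpha(\theta)=\theta\alpha_0$ and $\nu=1/2$.
\end{proof}

\section{Discussion}

\subsection{Local curvature bounds}
The upper bound on $R$ was used twice in proving Theorem~\ref{thm:affine}: in
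\eqref{eq:laplace}, at points of $\gamma$ and times between $s$ and $t$, and in
\eqref{eq:energy}, on the ball $B_j$ at time $t$. Elsewhere only the lower bound
was used. That bound is automatic when $\min\{s,t\}\ge(1+n/2)\ell^2$, since
$R\ge-n/(2\sigma)$ at time $\sigma>0$ on any closed Ricci flow. For such $s$ and
$t$ with $|s-t|\le\epsilon\ell^2$, the same proof therefore gives a local
estimate. Let $\gamma$ be a curve from $x$ to $y$. Suppose that $R\le\ell^{-2}$
on $\gamma$ at all times between $s$ and $t$, and on the
$\epsilon\ell$-neighborhood of $\gamma$ in $(M,g(t))$ at time $t$. Then
\[
d_t(x,y)\ \le\ A\bigl(\operatorname{length}_{g(s)}(\gamma)+\ell\bigr).
\]
This is an entropy-free variant of the local estimate
in~\cite[Theorem 1.1]{BZ1}.

\subsection{Limits of the method}
Counting balls loses a fixed factor $A$, which does not tend to $1$ as $s\to t$.
This is harmless for Theorem~\ref{thm:main}, but it means that we do not recover
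the $1/2$-H\"older estimates of~\cite{BZ2,LQSW}. Nor do we treat the noncompact
flows covered by~\cite{LQSW}.

\end{document}
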